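\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\begin{document}

\title[Midpoints of chords of convex polygons]{Midpoints of chords of convex polygons\\ and the golden ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{52C10, 52A10, 52C23.}

\keywords{Convex position, Distinct midpoints, Cut-and-project sets}

\maketitle

\begin{abstract}
We study the least number $f(n)$ of distinct midpoints of the chords of a convex $n$-gon. In 1991, Erd\H os, Fishburn and F\"uredi \cite{EFF} placed $f(n)/\binom n2$ asymptotically between $0.8032\ldots$ and $0.9$. We improve both bounds, to $0.8125$ and $0.8930\ldots$, so that neither of their constants is the true one. First, we construct polygons inscribed in two parabolas whose vertices are parametrized by $\mathbb Z[\varphi]$, where $\varphi$ is the golden ratio. Then, by comparing the parallelograms at two opposite vertices, we show that every convex $n$-gon has at least $\frac{13}{32}n^2-n$ distinct midpoints. The exact asymptotic value of $f(n)$ remains open.
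\end{abstract}

\section{Introduction}

The centre of a regular polygon with an even number $n$ of vertices is the midpoint of $n/2$ of its chords. All other chords have different midpoints, because a chord of a circle which is not a diameter is determined by its midpoint. Thus, in spite of its symmetry, the regular polygon has only $O(n)$ fewer midpoints than a generic one, which has $\binom n2$.

Without convexity, there can be far fewer midpoints. Pach \cite{Pach} constructed sets of $n$ points, no three on a line, with only $ne^{O(\sqrt{\log n})}$ midpoints. It is then natural to ask for the least number $f(n)$ of distinct midpoints of pairs of vertices of a {\it convex} $n$-gon.

This problem was studied by Erd\H os, Fishburn and F\"uredi \cite{EFF}, see also \cite{BMP}. They found that a positive proportion of the midpoints can be lost, but not a large one:
\begin{equation}\label{old}
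\binom n2-\frac{1-e^{-1/2}}{4}\,n^2-O(n)\ \le\ f(n)\ \le\ \binom n2-\frac{n^2}{20}+O(n).
\end{equation}
To our knowledge, neither constant has been improved since.

In this paper, we improve both. With $\varphi=(1+\sqrt5)/2$, Theorems \ref{upper} and \ref{lower} give
\begin{equation}\label{new}
\binom n2-\frac{3}{32}\,n^2-\frac n2\ \le\ f(n)\ \le\ \binom n2-\frac{n^2}{2(1+\varphi^{3/2})^2}+O(n^{3/2}).
\end{equation}
Thus, the interval for the coefficient of $n^2$ in $\binom n2-f(n)$ is reduced from $[0.05,\ 0.09836\ldots]$ to $[0.05346\ldots,\ 0.09375]$. We do not close the remaining gap. This paper is organized as follows.

In section \ref{s-def} we define the defect of a polygon, which counts the lost midpoints. In section \ref{s-inv} we describe the midpoint map of a pair of parabolas. This map folds along the pairs of points with parallel tangents, and its two sheets are exchanged by a linear involution. In section \ref{s-golden} we choose the parabolas so that the involution is defined over $\mathbb Z[\varphi]$, and obtain the upper bound in (\ref{new}).

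In section \ref{s-chains} we attach a monotone chain of chords to each vertex of an arbitrary convex polygon. We show that two chains through the same chord usually cannot both continue by the shortest possible step. Finally, section \ref{s-lower} is devoted to the lower bound in (\ref{new}). All proofs are elementary and independent of \cite{EFF}.

\section{Definition of the midpoint defect}\label{s-def}

By a convex $n$-gon we mean a set $V$ of $n\ge3$ points of $\mathbb R^2$, each of which is an extreme point of the convex hull of $V$. We label the vertices counterclockwise as $p_i$, with indices taken modulo $n$.

\begin{defn}
A {\bf chord} of $V$ is an unordered pair $e=\{b,d\}$ of distinct indices. Its {\bf midpoint} is $(p_b+p_d)/2$. The {\bf multiplicity} $r(e)$ is the number of chords, including $e$, which have the same midpoint as $e$.
\end{defn}

Note that two different chords with the same midpoint have no common endpoint. They are the diagonals of a parallelogram.

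\begin{defn}
The {\bf defect} $D(V)$ is $\binom n2$ minus the number of distinct midpoints of chords of $V$. Equivalently,
\begin{equation}\label{defect}
D(V)=\sum_e\left(1-\frac1{r(e)}\right).
\end{equation}
\end{defn}

Thus $f(n)=\binom n2-\max D(V)$, the maximum being taken over all convex $n$-gons.

\begin{rem}\label{mono}
If $V\subset V'$ are convex polygons, then $D(V)\le D(V')$, because each new chord brings at most one new midpoint.
\end{rem}

\section{The midpoint involution of a pair of parabolas}\label{s-inv}

Fix $k>1$ and $H>0$, and consider the two parabolas
$$
P(x)=\left(x,\ (k-1)x^2\right),\qquad Q(y)=\left(-y,\ H-(k+1)y^2\right).
$$

\begin{defn}
The {\bf midpoint involution} is the linear map $(x,y)\mapsto(x^*,y^*)$ given by
\begin{equation}\label{inv}
x^*=kx-(k+1)y,\qquad y^*=(k-1)x-ky.
\end{equation}
\end{defn}

Its matrix has trace $0$ and determinant $-1$, so it is indeed an involution. Its fixed points form the line $(k-1)x=(k+1)y$.

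\begin{prop}\label{same}
For all $x,y\in\mathbb R$, we have $P(x^*)+Q(y^*)=P(x)+Q(y)$.
\end{prop}

\begin{proof}
Expanding (\ref{inv}), we obtain $x^*-y^*=x-y$ and
$$
(k-1)(x^*)^2-(k+1)(y^*)^2=(k-1)x^2-(k+1)y^2.
$$
These are the two coordinates of the stated identity.
\end{proof}

\begin{rem}
The fixed line consists of the pairs $(x,y)$ for which the tangents at $P(x)$ and $Q(y)$ are parallel. The midpoints of these pairs form the Wigner caustic \cite{Ber} of the two parabolas, and the midpoint map covers one side of this caustic twice.
\end{rem}

\begin{prop}\label{count}
Let $A,B\subset\mathbb R$ be finite sets with $|A|+|B|\ge3$, and let
$$
W(A,B)=\{(x,y)\in A\times B:\ (x^*,y^*)\in A\times B\}.
$$
For all large $H$, the set $V=P(A)\cup Q(B)$ is a convex polygon with $|A|+|B|$ vertices, and
$$
D(V)\ \ge\ \tfrac12\left(|W(A,B)|-|B|\right).
$$
\end{prop}

\begin{proof}
The two parabolas bound the strictly convex region
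$$
\{(X,Y):\ (k-1)X^2\le Y\le H-(k+1)X^2\}.
$$
If $H>2kz^2$ for all $z\in A\cup B$, then the points of $V$ are distinct points of its boundary. This proves the first assertion.

The involution maps $W(A,B)$ to itself and fixes at most $|B|$ of its elements. By Proposition \ref{same}, each orbit with two elements gives two different chords with the same midpoint. Different orbits give disjoint pairs of chords, so the number of midpoints is at most the number of chords minus the number of such orbits.
\end{proof}

\begin{rem}\label{twenty}
Let $k=2$, and let $A$ and $B$ be the sets of integers with $|x|\le3T$ and $|y|\le2T$. The region
$$
|x|\le3,\qquad |y|\le2,\qquad |2x-3y|\le3,\qquad |x-2y|\le2
$$
has area $10$. Hence $n=10T+O(1)$ and $D(V)\ge5T^2-O(T)$, which is the constant $1/20$ of \cite{EFF}.
\end{rem}

\section{Polygons with golden ratio parameters}\label{s-golden}

From now on, $k=\varphi$. Then $k+1=\varphi^2$ and $k-1=\varphi^{-1}$, and the involution
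\begin{equation}\label{ginv}
x^*=\varphi x-\varphi^2y,\qquad y^*=\varphi^{-1}x-\varphi y
\end{equation}
maps $\mathbb Z[\varphi]^2$ to itself. Let $x\mapsto\bar x$ be the automorphism of $\mathbb Z[\varphi]$ with $\bar\varphi=-\varphi^{-1}$. The points $(x,\bar x)$, for $x\in\mathbb Z[\varphi]$, form a lattice of covolume $\sqrt5$ in $\mathbb R^2$. We select the parameters by bounding both $x$ and $\bar x$, as in Meyer's construction of cut-and-project sets \cite{Mey}.

\begin{defn}
Let $\rho=\varphi^{3/2}$. For $T>0$, the {\bf golden parameter sets} are
\begin{align*}
A_T&=\{x\in\mathbb Z[\varphi]:\ |x|\le\rho T,\ |\bar x|\le\rho^{-1}T\},\\
B_T&=\{y\in\mathbb Z[\varphi]:\ |y|\le T,\ |\bar y|\le T\}.
\end{align*}
\end{defn}

Both windows are rectangles of area $4T^2$, so that
\begin{equation}\label{nT}
n_T:=|A_T|+|B_T|=\frac{8}{\sqrt5}\,T^2+O(T).
\end{equation}

Now, put $z_1=(x/\rho,\ y)$ and $z_2=(\rho\bar x,\ \bar y)$, and let $S=[-1,1]^2$. Then $(x,y)\in A_T\times B_T$ if and only if $z_1,z_2\in TS$. By (\ref{ginv}) and its conjugate, the involution acts on $z_1$ and $z_2$ by the matrices
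$$
M_1=\begin{pmatrix}\varphi&-\varphi^{1/2}\\ \varphi^{1/2}&-\varphi\end{pmatrix},\qquad
M_2=\begin{pmatrix}-\varphi^{-1}&-\varphi^{-1/2}\\ -\varphi^{-1/2}&\varphi^{-1}\end{pmatrix},
$$
respectively. Both are involutions of determinant $-1$.

\begin{lem}\label{area}
The area of $S\cap M_jS$ is $4\ell_j$, for $j=1,2$, where
$$
\ell_1=\frac{2\varphi^{-1/2}}{1+\rho},\qquad \ell_2=\frac{2\varphi^{1/2}}{1+\rho}.
$$
\end{lem}

\begin{proof}
A point $z$ belongs to $M_jS$ if and only if $M_jz\in S$. For $j=1$, the points $(1,t)$ and $(t,1)$ of $\partial S$ satisfy this condition exactly when $\rho^{-1}\le t\le1$. For $j=2$, the points $(1,t)$ and $(-t,1)$ of $\partial S$ satisfy it exactly when $\varphi^{1/2}-\varphi\le t\le\rho^{-1}$. Thus, by central symmetry, each of the four sides of $S$ meets $M_jS$ in a segment of length
$$
1-\rho^{-1}\quad(j=1),\qquad \rho^{-1}+\varphi-\varphi^{1/2}\quad(j=2).
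$$
These lengths are $\ell_1$ and $\ell_2$. Indeed, multiply them by $1+\rho$ and use $\rho^2=2\varphi+1$, $\varphi^2=\varphi+1$ and $\varphi^2+\varphi^{-2}=3$.

No entry of $M_j$ vanishes, so no side of $M_jS$ is parallel to a side of $S$. Hence the boundary of $S\cap M_jS$ consists of these four segments and their four images under $M_j$, without overlaps. The triangle spanned by the origin and one of the four segments has area $\ell_j/2$, and $M_j$ preserves area. The total area is $8\cdot\ell_j/2$.
\end{proof}

\begin{thm}\label{upper}
For every $n$ there is a convex $n$-gon $V$ such that
$$
D(V)\ \ge\ \frac{n^2}{2(1+\varphi^{3/2})^2}-O(n^{3/2}).
$$
\end{thm}

\begin{proof}
The map $(x,y)\mapsto(z_1,z_2)$ sends $\mathbb Z[\varphi]^2$ bijectively onto a lattice of covolume $5$ in $\mathbb R^4$. The set $W(A_T,B_T)$ corresponds to the lattice points in the dilate by $T$ of the fixed polytope $(S\cap M_1S)\times(S\cap M_2S)$. By Lemma \ref{area},
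$$
|W(A_T,B_T)|=\frac{16\,\ell_1\ell_2}{5}\,T^4+O(T^3).
$$
By (\ref{nT}), we have $n_T^2=\frac{64}5T^4+O(T^3)$. Thus Proposition \ref{count} gives a convex $n_T$-gon with defect at least
$$
\frac{\ell_1\ell_2}{8}\,n_T^2-O(T^3)=\frac{n_T^2}{2(1+\rho)^2}-O(T^3).
$$

For a given large $n$, choose the largest integer $T$ with $n_T\le n$. Then $n-n_T=O(\sqrt n)$, by (\ref{nT}). Add $n-n_T$ further vertices on the same two arcs and apply Remark \ref{mono}.
\end{proof}

\section{The chain of a vertex}\label{s-chains}

We now turn to an arbitrary convex $n$-gon $V$.

\begin{defn}
The {\bf chain} $C_v$ of a vertex $p_v$ is the set of chords $\{b,d\}$, with $v\notin\{b,d\}$, for which $p_b+p_d-p_v$ is a vertex of $V$.
\end{defn}

In other words, $e\in C_v$ if $v$ is an endpoint of another chord with the same midpoint as $e$. Hence
\begin{equation}\label{inc}
\text{each chord $e$ belongs to exactly $2(r(e)-1)$ chains.}
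\end{equation}

\begin{defn}
The {\bf level} of the chord $e=\{b,d\}$, where $0\le b<d<n$, is
$$
t(e)=\frac12-\frac{\min(d-b,\ n-d+b)}{n}.
$$
The {\bf shift} of $e$ is the chord $e^+=\{b+1,d+1\}$.
\end{defn}

The level does not depend on where the labelling starts. The shift is a bijection of the set of chords which preserves levels.

\subsection{Monotonicity of a chain}

In this subsection, we fix $v$ and relabel so that $v=0$.

\begin{prop}\label{chain}
The chords of $C_v$ can be listed as $e_i=\{b_i,d_i\}$, $i=1,\ldots,k$, so that
$$
0<b_1<\cdots<b_k<d_1<\cdots<d_k<n.
$$
\end{prop}

\begin{proof}
For integers $i<j<i+n$, let $\theta(i,j)$ be the argument of $p_j-p_i$. By strict convexity, the arguments can be chosen so that $\theta$ is strictly increasing in each variable and $\theta(j,i+n)=\theta(i,j)+\pi$.

Let $\{b,d\}\in C_0$, with $0<b<d<n$ and $p_b+p_d=p_0+p_c$, where $0<c<n$. The chords $\{b,d\}$ and $\{0,c\}$ cross, so $b<c<d$. Opposite sides of the parallelogram $p_0p_bp_cp_d$ are opposite vectors, and by monotonicity their arguments differ by less than $2\pi$. Thus
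\begin{equation}\label{angles}
\theta(c,d)=\theta(0,b)+\pi,\qquad \theta(b,c)=\theta(d,n)-\pi=\theta(0,d).
\end{equation}
Let $b'<c'<d'$ come in the same way from a chord $\{b',d'\}$ of $C_0$.

First, we show that $b<d'$. If $d'\le b$, then
$$
\theta(c',d')<\theta(b,c)=\theta(0,d)<\theta(1,n)=\theta(0,1)+\pi\le\theta(0,b')+\pi,
$$
which contradicts (\ref{angles}).

Now, suppose that $b\le b'$ and $d'\le d$. By (\ref{angles}),
$$
\theta(c',d')\ge\theta(c,d),\qquad \theta(b',c')\le\theta(b,c).
$$
If $c'\le c$, the first inequality forces $(c',d')=(c,d)$. If $c'\ge c$, the second one forces $(b',c')=(b,c)$. In both cases the two parallelograms have three common vertices in the same positions, so the chords coincide. Hence, for two different chords with $b\le b'$, we must have $b<b'$ and $d<d'$.
\end{proof}

Call an index in $\{1,\ldots,n-1\}$ {\bf free} if it is none of the $b_i$, $d_i$. Let $\alpha_i$ be the number of free indices between $b_i$ and $d_i$, let $\beta_i$ be the number of the remaining free indices, and put $m_i=\min(\alpha_i,\beta_i)$.

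By Proposition \ref{chain}, exactly $k-1$ indices strictly between $b_i$ and $d_i$ are not free. Thus $d_i-b_i=k+\alpha_i$ and $n-d_i+b_i=k+1+\beta_i$, so that
\begin{equation}\label{level}
t(e_i)\ \le\ \frac12-\frac kn-\frac{m_i}{n}.
\end{equation}

\begin{rem}
Without its last term, inequality (\ref{level}) already leads to the constant $(1-e^{-1/2})/4$ in (\ref{old}), and we claim no novelty for that part. The improvement comes from Propositions \ref{tent} and \ref{split}.
\end{rem}

\begin{defn}
The chain $C_v$ {\bf jumps} at $e_i$ if $i<k$ and $(b_{i+1},d_{i+1})\ne(b_i+1,d_i+1)$.
\end{defn}

\begin{prop}\label{tent}
Let $I$ be a set of $s$ indices such that $C_v$ jumps at $e_i$ for every $i\in I$. Then
$$
\sum_{i\in I}m_i\ \ge\ \frac{s(s-1)}4.
$$
\end{prop}

\begin{proof}
We may assume that $s\ge2$. For each $l\in I$, choose a free index $w_l$ which lies between $b_l$ and $b_{l+1}$, or between $d_l$ and $d_{l+1}$. These indices are distinct.

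Take $i<j$ in $I$, and let $q$ be the number of $l\in I$ with $i\le l<j$. For these $l$, the index $w_l$ lies in exactly one of the intervals $(b_i,d_i)$ and $(b_j,d_j)$. For the other $s-q$ elements $l$ of $I$, it lies in both or in neither. Therefore
$$
\alpha_i+\alpha_j\ge q,\quad \beta_i+\beta_j\ge q,\quad \alpha_i+\beta_j\ge s-q,\quad \beta_i+\alpha_j\ge s-q,
$$
and so $m_i+m_j\ge\min(q,s-q)$.

Now, order $I$ cyclically and apply this to each element and the one which is $\lfloor s/2\rfloor$ places after it. Summing, we obtain $2\sum_{i\in I}m_i\ge s\lfloor s/2\rfloor\ge s(s-1)/2$.
\end{proof}

\subsection{Two chains through one chord}

By (\ref{inc}), a chord of multiplicity $2$ belongs to two chains.

\begin{prop}\label{split}
If $r(e)=2$, then at least one of the following holds:
\begin{itemize}
\item[(i)] one of the two chains containing $e$ jumps at $e$,
\item[(ii)] $e$ is the last chord of one of these chains,
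\item[(iii)] $r(e^+)\ge3$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\{v,c\}$ be the other chord with the same midpoint as $e$, so that the two chains are $C_v$ and $C_c$. If (i) and (ii) fail, then $e^+\in C_v\cap C_c$. Thus $e^+$ contains neither $v$ nor $c$, and its midpoint is that of a chord containing $v$ and also that of a chord containing $c$.

If these last two chords are different, then $r(e^+)\ge3$. If they coincide, they are equal to $\{v,c\}$. Then $\{v,c\}$, $e$ and $e^+$ have the same midpoint. They are three different chords, because $e^+$ follows $e$ in $C_v$, and this contradicts $r(e)=2$.
\end{proof}

\section{The defect of an arbitrary convex polygon}\label{s-lower}

We combine the results of the last section by means of three weights, which are functions of the level:
$$
g(t)=\frac7{48}+\frac t3,\qquad h(t)=\frac1{48}+\frac t3,\qquad w(t)=\max\left(\frac3{16}-t,\ 0\right).
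$$
For a chord $e$, we write $g(e)$ for $g(t(e))$, and similarly for $h$ and $w$.

\begin{lem}\label{vertex}
Let $J\subset C_v$ be a set of chords at which $C_v$ jumps. Then
$$
\sum_{e\in C_v}g(e)+\sum_{e\in J}h(e)\ \le\ \frac{39}{512}\,n+\frac1{12}.
$$
\end{lem}

\begin{proof}
Put $|C_v|=\kappa n$ and $|J|=\sigma n$, so that $\sigma\le\kappa\le\frac12$. We apply (\ref{level}) to every term. For a chord $e_i\in J$, the quantity $m_i/n$ is subtracted with coefficient $\frac13$ in each of the two sums. For the other chords, we discard it. By Proposition \ref{tent}, the left-hand side is at most
$$
\kappa n\left(\frac5{16}-\frac\kappa3\right)+\sigma n\left(\frac3{16}-\frac\kappa3\right)-\frac{2}{3n}\cdot\frac{\sigma n(\sigma n-1)}4.
$$
This expression is equal to
$$
n\left[\frac{39}{512}-\frac16\left(\kappa-\frac38\right)^2-\frac16\left(\kappa+\sigma-\frac9{16}\right)^2\right]+\frac\sigma6,
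$$
and the lemma follows.
\end{proof}

\begin{lem}\label{chords}
The sum of $w(e)$ over all chords is at most $\frac9{512}n^2+\frac3{16}n$.
\end{lem}

\begin{proof}
The levels are nonnegative, two different levels differ by at least $1/n$, and there are at most $n$ chords on each level. Since $w$ is nonincreasing, the sum is at most
$$
n\sum_{j\ge0}w(j/n)\ \le\ n\,w(0)+n^2\int_0^\infty w(t)\,dt=\frac3{16}\,n+\frac9{512}\,n^2.
$$
\end{proof}

\begin{thm}\label{lower}
Every convex $n$-gon $V$ satisfies
$$
D(V)\ \le\ \frac3{32}\,n^2+\frac n2.
$$
Thus, its chords have at least $\frac{13}{32}n^2-n$ distinct midpoints.
\end{thm}

\begin{proof}
Let $E_2$ be the set of chords of multiplicity $2$, and $E_3$ the set of chords of multiplicity at least $3$. Using $w(t)\ge\frac3{16}-t$, we obtain
\begin{equation}\label{two}
\frac12\ \le\ 2g(e)+h(e)+w(e)\qquad\text{for } e\in E_2,
\end{equation}
\begin{equation}\label{three}
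1-\frac1{r(e)}+h(e)\ \le\ 2(r(e)-1)g(e)+w(e)\qquad\text{for } e\in E_3.
\end{equation}
Indeed, $2g(t)+h(t)+\frac3{16}-t=\frac12$. For $r(e)=3$, the left-hand side of (\ref{three}) is $\frac{33}{48}+\frac t3$, and the right-hand side is at least $\frac{37}{48}+\frac t3$. For $r(e)\ge4$, the left-hand side is at most $\frac{49}{48}+\frac t3$, and the right-hand side is at least $\frac{51}{48}+t$.

Summing (\ref{two}) and (\ref{three}), and using (\ref{defect}) and (\ref{inc}), we get
\begin{equation}\label{sum}
D(V)\ \le\ \sum_v\sum_{e\in C_v}g(e)+\sum_ew(e)+\sum_{e\in E_2}h(e)-\sum_{e\in E_3}h(e).
\end{equation}

Now, we divide $E_2$ according to Proposition \ref{split}. Assign each chord satisfying (i) to one chain which jumps at it, and let $J_v$ be the set of chords assigned to $C_v$. At most $n$ chords satisfy (ii), and each of them has $h(e)\le h(\frac12)=\frac3{16}$. The chords satisfying (iii) are mapped injectively into $E_3$ by the shift, which preserves $h$. Since $h>0$, it follows that
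$$
\sum_{e\in E_2}h(e)-\sum_{e\in E_3}h(e)\ \le\ \sum_v\sum_{e\in J_v}h(e)+\frac3{16}\,n.
$$
Inserting this into (\ref{sum}) and applying Lemmas \ref{vertex} and \ref{chords}, we obtain
$$
D(V)\ \le\ \left(\frac{39}{512}+\frac9{512}\right)n^2+\left(\frac1{12}+\frac3{16}+\frac3{16}\right)n\ \le\ \frac3{32}\,n^2+\frac n2.
$$
\end{proof}

Theorems \ref{upper} and \ref{lower} together give (\ref{new}). In particular:

\begin{cor}
We have
$$
\frac{13}{16}\ \le\ \liminf_{n\to\infty}\frac{f(n)}{\binom n2}\ \le\ \limsup_{n\to\infty}\frac{f(n)}{\binom n2}\ \le\ 1-\frac1{(1+\varphi^{3/2})^2}=0.8930\ldots
$$
\end{cor}

\subsection{Discussion}

Comparing Remark \ref{twenty} with section \ref{s-golden}, one may ask why an irrational value of $k$ does better than an integer. Since $\varphi<2$, the involution for $k=\varphi$ distorts the rectangle of parameters less, and it keeps the proportion $\ell_1=0.514\ldots$ of the pairs inside it. The price is a second condition, on the conjugates. But $|\bar\varphi|<1$, and the conjugate involution $M_2$ is an orthogonal reflection, which keeps the much larger proportion $\ell_2=0.831\ldots$ of the pairs. Moreover, $\varphi-1$ and $\varphi+1$ are units, and the windows adapted to the two embeddings contain asymptotically the same number of parameters for each parabola.

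We have used only rectangular windows, and we do not claim that either constant in (\ref{new}) is optimal. The asymptotic value of $f(n)/\binom n2$, and even the existence of a limit, remain open.

\end{document}
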